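\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\HH}{\mathscr H}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\OO}{\mathsf O}
\newcommand{\est}{\widehat\rho}

\title{No blocks, no chains: A short proof of the $\sup$-norm rates\\ for invariant density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
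Dexheimer, Strauch and Trottner showed that a heat kernel bound and exponential $\beta$-mixing suffice to estimate the invariant density of a continuously observed Markov process in $\sup$-norm at the rates known for reversible diffusions, and that a Lepski-type rule adapts to unknown smoothness. Their proof combines variance estimates, Berbee's coupling, Bernstein's inequality and generic chaining. We give a proof that uses none of these. An elementary exponential identity of Donsker and Varadhan is applied twice: once to $f-P_1f$, where only the heat kernel bound enters, and once to $P_1f$, where only mixing enters. A union bound then gives uniformity. The argument is the same in every dimension, and it needs less than the original one. The additional assumption in dimension one disappears, and so does the restriction to smoothness above two for the non-adaptive rate in dimension $d\ge3$. Two hypotheses that the original proof uses tacitly are stated explicitly.
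\end{abstract}

\section{Introduction}
Ergodicity turns the time averages of a Markov process into estimators of its invariant law. How well these estimators perform depends on two features of the dynamics: how quickly the process spreads out over short times, and how quickly it forgets its starting point over long times. For density estimation from a continuously observed path, the first feature makes the rates faster than those for independent samples.

Castellana and Leadbetter \cite{CL} gave a condition under which even the parametric rate is attained. For reversible multivariate diffusions, Dalalyan and Rei\ss{} \cite{DR} derived dimension-dependent rates from heat kernel estimates and a spectral gap, and Strauch \cite{St} obtained adaptive $\sup$-norm bounds. Amorino and Gloter \cite{AG} treated the $L^2$ risk for jump diffusions by means of mixing.

Dexheimer, Strauch and Trottner \cite{DST} then dispensed with structural assumptions. Their main result, \cite[Theorem 4.2]{DST}, gives $\sup$-norm rates, including adaptive ones, for exponentially $\beta$-mixing processes with an on-diagonal heat kernel bound. Its proof starts from two variance estimates. It cuts the path into blocks, couples these to independent blocks as in \cite{Vi}, and feeds Bernstein's inequality into the chaining bounds of \cite{Di}. After covering numbers have been computed in two metrics, the selection rule is analysed case by case, following \cite{GN}. The resulting tools have been reused, for instance in \cite{CST}, and we know of no shorter proof. The purpose of this paper is to give one.

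Our standing assumption is the following.
\begin{itemize}[leftmargin=3em]
\item[($\mathscr A0$)] $\X=(X_t)_{t\ge0}$ is a non-explosive Borel right Markov process on $\R^d$. Its semigroup $(P_t)$ has transition densities $p_t(x,y)$, and it has an invariant probability measure $\mu$ with density $\rho$. Under $\PP$, the process starts in $\mu$.
\end{itemize}

The tool we use is classical. If $\psi>0$ and $\mathsf A$ denotes the generator, then $\psi(X_t)\exp(-\int_0^t(\mathsf A\psi/\psi)(X_s)\dd s)$ is a martingale. This underlies the large deviation upper bound of Donsker and Varadhan \cite{DV}; see \cite{Ce} for a non-asymptotic use. We take $\psi=1+\lambda u$ with $u$ an approximate solution of the Poisson equation, as in the perturbed test function method \cite{PSV}. Bounded solutions of that equation are known to give Hoeffding inequalities under uniform ergodicity \cite{GO,ChL}. That a bounded potential controls exponential moments is Khasminskii's observation \cite{Kh}, and inequalities with a random variance term for geometrically ergodic chains appear in \cite{Wi}. Zhu \cite{Zh} recently derived Bernstein inequalities from resolvent bounds, which imply a form of the Poincar\'e inequality that is not assumed here. Our contribution is to split a time average at lag one in such a way that the Donsker--Varadhan identity handles both parts.

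Section \ref{sec:basic} converts the heat kernel bound and the mixing assumption into bounds on potentials. Section \ref{sec:dev} contains the deviation inequality. In Section \ref{sec:est} we obtain, for the kernel estimator $\est_h$ with a suitable bandwidth and a density of H\"older smoothness $\beta$,
\begin{equation}\label{eq:rates}
\E\big[\|\est_h-\rho\|_D^p\big]^{1/p}\in\OO\big(\Psi_{d,\beta}(T)\big),\qquad
\Psi_{d,\beta}(T):=\begin{cases}\sqrt{\log T/T},&d=1,\\ \log T/\sqrt T,&d=2,\\ (\log T/T)^{\beta/(2\beta+d-2)},&d\ge3,\end{cases}
\end{equation}
together with the adaptive rate, for exactly the bandwidths and the selection rule of \cite{DST}. We make explicit two hypotheses that are not printed in \cite[Theorem 4.2]{DST} but are used in its proof. The density must be smooth slightly beyond the domain $D$, and for the adaptive rule it must not vanish identically on $D$; see Remark \ref{rem:hyp}. The proofs are collected in Appendices \ref{app:A}--\ref{app:C}. They rely on no result from the literature.

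\paragraph{Basic notation.}
We write $\mu(f)=\int f\dd\mu$, $\|f\|_D=\sup_{x\in D}|f(x)|$ and
\[
\mu_T(f):=\frac1T\int_0^Tf(X_t)\dd t .
\]
Let $n$ be the largest integer strictly below $\beta>0$, and let $U$ be open. The class $\mathcal H_U(\beta,\mathsf L)$ consists of the $f\in\mathcal C^n(U)$ with $\|f\|_U\le\mathsf L$ whose partial derivatives of order $n$ are $(\beta-n)$-H\"older with constant $\mathsf L$.

The kernel $K\colon\R^d\to\R$ is Lipschitz with constant $L$ and supported in $[-1/2,1/2]^d$. It has order $\ell$, that is, $\int K=1$ and $\int y^jK(y)\dd y=0$ for all multi-indices with $1\le|j|\le\ell$. We put $K_h=h^{-d}K(\cdot/h)$ and denote its positive and negative parts by $K_h^\pm$. Constants $C$ may change from line to line. They never depend on $T$, on the bandwidth or on the location $x$.

\section{Basic framework and potential estimates}\label{sec:basic}
Each of the two assumptions is used through one elementary lemma. Both lemmas are proved in Appendix \ref{app:A}.

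\subsection{Short times under the heat kernel bound}
\begin{itemize}[leftmargin=3em]
\item[($\mathscr A1$)] We have $\sup_{x,y}p_t(x,y)\le\alpha(t)<\infty$ for $t\in(0,1]$, where $\alpha$ is integrable if $d=1$, and $\alpha(t)=c_2t^{-d/2}$ if $d\ge2$.
\end{itemize}
The dimension enters the probabilistic part of the proof only through the function
\[
v(h):=\begin{cases}1,&d=1,\\ 1+\log(h^{-2}),&d=2,\\ h^{2-d},&d\ge3,\end{cases}\qquad h\in(0,1],
\]
which is $\psi_d^2(h^d)$ in the notation of \cite{DST}. Note that $v\ge1$.

\begin{lemma}\label{lem:short}
Under $(\mathscr A1)$, the functions $f=K_h^\pm(x-\cdot)$, with $x\in\R^d$ and $h\in(0,1]$, satisfy
\[
P_1f\le C\qquad\text{and}\qquad\int_0^1P_tf\dd t\le Cv(h).
\]
\end{lemma}

\subsection{Long times under exponential $\beta$-mixing}
We measure the distance from equilibrium by
\[
\Delta_t(z):=\sup_{0\le g\le1}|P_tg(z)-\mu(g)|\in[0,1],\qquad w(z):=\int_0^\infty\Delta_t(z)\dd t\in[0,\infty],
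\]
where the supremum runs over Borel functions. It may be restricted to indicators of sets from a countable algebra generating the Borel sets, so $\Delta$ is jointly measurable. Exponential $\beta$-mixing is the following condition.
\begin{itemize}[leftmargin=3em]
\item[($\mathscr A\beta$)] There are $c_\kappa,\kappa>0$ with $\mu(\Delta_t)\le c_\kappa\e^{-\kappa t}$ for all $t\ge0$.
\end{itemize}

\begin{lemma}\label{lem:long}
We have $\Delta_t\le w/t$ for all $t>0$. Moreover, for all $p\ge1$ and $T>0$,
\[
\E\big[\mu_T(w)^p\big]^{1/p}\le\int_0^\infty\mu(\Delta_t)^{1/p}\dd t,
\]
and the right-hand side is finite under $(\mathscr A\beta)$.
\end{lemma}

The class $\boldsymbol\Sigma$ of \cite{DST} consists of processes satisfying $(\mathscr A0)$, $(\mathscr A1)$ and $(\mathscr A\beta)$. For $d=1$ it also requires their condition $(\mathscr A2)$, which asks for locally uniform convergence of $p_t$ to $\rho$ at an integrable rate. We shall not need that condition.

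\section{Deviation inequalities}\label{sec:dev}
The proofs for this section are in Appendix \ref{app:B}.

\subsection{General framework}
The next two results use neither $(\mathscr A1)$ nor $(\mathscr A\beta)$. The first is the Donsker--Varadhan identity in the form we need.

\begin{lemma}\label{lem:DV}
For a bounded Borel function $g$ and $m>0$, put
\[
u:=\int_0^mP_tg\dd t,\qquad\varphi:=g-P_mg .
\]
Let $T,\ep,\lambda>0$ with $\lambda\|u\|_\infty\le1/2$. Then, with probability at least $1-6\e^{-\ep T}$,
\begin{equation}\label{eq:DV}
|\mu_T(\varphi)|\le\frac\ep\lambda+2\lambda\,\mu_T(|u\varphi|).
\end{equation}
\end{lemma}

The last term in \eqref{eq:DV} is random, and there are two situations in which it is easy to control. If $\varphi$ is bounded from below, then $|\varphi|$ exceeds $\varphi$ by at most a constant, and the term can be absorbed into the left-hand side. If $g$ is centred and bounded by a constant, then $|u\varphi|$ is at most a multiple of the single function $w$. Writing $f-\mu(f)=(f-P_1f)+(P_1f-\mu(f))$ produces one summand of each kind.

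\begin{theorem}\label{thm:dev}
Let $f\ge0$ be a bounded Borel function such that $\int_0^1P_tf\dd t\le a$ and $P_1f\le b$ for constants $a,b>0$. For all $T,\ep>0$, with probability at least $1-12\e^{-\ep T}$,
\[
|\mu_T(f)-\mu(f)|\le10\sqrt{ab\ep}+8a\ep+2b\sqrt\ep\,\big(1+\mu_T(w)\big).
\]
\end{theorem}

\subsection{Uniform deviations of the kernel estimator}
Given $(X_t)_{0\le t\le T}$, the kernel estimator of $\rho$ is
\[
\est_h(x):=\frac1T\int_0^TK_h(x-X_t)\dd t=\mu_T\big(K_h(x-\cdot)\big).
\]
Its mean is $K_h*\rho$. Since the random variable $\mu_T(w)$ in Theorem \ref{thm:dev} does not depend on $f$, a union bound over a fine grid controls the stochastic error uniformly. Put
\[
s(h):=\sqrt{v(h)\log T/T}.
\]

\begin{proposition}\label{prop:sup}
Assume $(\mathscr A1)$, let $D$ be bounded and let $q\ge1$. There is a constant $C_q$ such that, for all $T\ge3$ and all $h\in[1/T,1]$ with $s(h)\le1$, with probability at least $1-C_qT^{-q}$,
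\begin{equation}\label{eq:sup}
\|\est_h-K_h*\rho\|_D\le C_q\,s(h)\Big(1+\frac{\mu_T(w)}{\sqrt{v(h)}}\Big).
\end{equation}
\end{proposition}

\section{$\sup$-norm adaptive estimation of the invariant density}\label{sec:est}
\subsection{General framework}
For $d\ge3$ the best bandwidth depends on the unknown smoothness. We recall the selection rule of \cite{DST}, which follows Lepski \cite{Le} and Gin\'e and Nickl \cite{GN}. Fix $\eta>1$ and an integer $k\ge1$, and let $\Lambda:=\log_{(k)}T$ be the $k$-th iterated logarithm of $T$.
\begin{enumerate}
\item The candidate bandwidths are
\[
\HH_T:=\Big\{\eta^{-l}:\ l\in\N_0,\ \eta^{-l}>\big(\Lambda(\log T)^5/T\big)^{1/(d+2)}\Big\}.
\]
Let $h_{\min}$ be the smallest of them, and put $\widehat M:=\|\est_{h_{\min}}\|_D$.
\item The selected bandwidth is
\begin{equation}\label{eq:rule}
\widehat h:=\max\Big\{h\in\HH_T:\ \|\est_h-\est_g\|_D\le\widehat M^{1/2}\sigma(g)\ \text{ for all }g\in\HH_T,\ g\le h\Big\},
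\end{equation}
where
\[
\sigma(g):=\frac{\Lambda(\log T)^2\log(1/g)}{Tg^d}+g^{1-d/2}\sqrt{\frac{\Lambda\log(1/g)}T}.
\]
\end{enumerate}
The following theorem is proved in Appendix \ref{app:C}.

\begin{theorem}\label{thm:main}
Assume $(\mathscr A0)$, $(\mathscr A1)$ and $(\mathscr A\beta)$. Let $D\subset\R^d$ be open and bounded, and let $\rho|_U\in\mathcal H_U(\beta,\mathsf L)$ for some open $U\supset\overline D$ and $\beta\in(0,\ell+1]$. Let $p\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $\beta>1$ if $d=1$, and that $\beta>2$ if $d=2$. Then, with $\Psi_{d,\beta}$ as in \eqref{eq:rates},
\[
\E\big[\|\est_h-\rho\|_D^p\big]^{1/p}\in\OO\big(\Psi_{d,\beta}(T)\big)\quad\text{for}\quad
h\asymp\begin{cases}\log^2T/\sqrt T,&d=1,\\ \log T/T^{1/4},&d=2,\\ (\log T/T)^{1/(2\beta+d-2)},&d\ge3.\end{cases}
\]
\item Suppose that $d\ge3$, $\beta>2$ and $M:=\|\rho\|_D>0$. Then
\[
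\E\big[\|\est_{\widehat h}-\rho\|_D^p\big]^{1/p}\in\OO\bigg(\Big(\frac{\log_{(k)}T\,\log T}T\Big)^{\frac\beta{2\beta+d-2}}\bigg).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem goes beyond \cite[Theorem 4.2]{DST} in four respects.
\begin{enumerate}[label=(\alph*)]
\item Condition $(\mathscr A2)$ is not required for $d=1$.
\item For $d\ge3$, part (i) holds without the restriction $\beta>2$, which \cite[Remark 4.3]{DST} regards as unavoidable. The restriction arises there from bounding a block by its length times $\|f\|_\infty\asymp h^{-d}$. In Theorem \ref{thm:dev}, this quantity is replaced by the potential $a\asymp h^{2-d}$. Part (ii) uses $\beta>2$ only to ensure that the prescribed grid $\HH_T$ reaches the optimal bandwidth.
\item Part (ii) holds for every $p\ge1$, rather than for $p=1$ only.
\item The proof of (i) uses mixing only through $\int_0^\infty\mu(\Delta_t)^{1/p}\dd t<\infty$. Polynomial mixing of any degree larger than $p$ is therefore enough.
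\end{enumerate}
\end{remark}

\begin{remark}\label{rem:hyp}
We comment on the two hypotheses that we have made explicit.
\begin{enumerate}[label=(\alph*)]
\item In \cite{DST}, smoothness is assumed on $D$ itself, while the proof applies the bias bound $\OO(h^\beta)$ at all points of $D$. This involves values of $\rho$ outside $D$. Section \ref{sec:ex} shows that the statement is false without an assumption on these values.
\item The proof in \cite{DST} needs $M>0$. It defines the oracle bandwidth by comparing the bias with a multiple of $\sqrt M\sigma$, and it requires $|\widehat M-M|\le0.2M$ with high probability. We make no claim about the rule \eqref{eq:rule} when $\rho\equiv0$ on $D$. If the factor $\widehat M^{1/2}$ is dropped from \eqref{eq:rule}, then (ii) holds in that case too: put $M=\widehat M=1$ in the proof.
\end{enumerate}
\end{remark}

\subsection{Example: A density that jumps at the boundary}\label{sec:ex}
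Let $\mathbf Y$ be the Ornstein--Uhlenbeck process $\mathrm dY_t=-Y_t\dd t+\sqrt2\dd W_t$ on $\R^d$, whose invariant density is the standard Gaussian density $\phi$. Let $\Phi$ be the homeomorphism of $\R^d$ that doubles the first coordinate when it is negative and changes nothing else, and put $\X=\Phi(\mathbf Y)$. The Jacobian of $\Phi^{-1}$ is $1$ or $1/2$, and total variation distances are unchanged by $\Phi$. Hence $\X$ inherits membership of $\boldsymbol\Sigma$ from $\mathbf Y$. Its invariant density equals $\phi(x)$ for $x_1>0$ and $\frac12\phi(x_1/2,x_2,\dots,x_d)$ for $x_1<0$. In particular, it lies in a H\"older class of any order on $D=(0,1)^d$.

Now let $K$ be even in its first argument, and let $x^0=(0,\frac12,\dots,\frac12)\in\partial D$. Then $K_h*\rho(x^0)\to\frac34\phi(x^0)$ as $h\to0$. Since $K_h*\rho$ and $\phi$ are continuous,
\[
\E\big[\|\est_h-\rho\|_D\big]\ge\|K_h*\rho-\rho\|_D\ge|K_h*\rho(x^0)-\phi(x^0)|\longrightarrow\tfrac14\phi(x^0)>0 .
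\]

\appendix
\section{Proofs for Section \ref{sec:basic}}\label{app:A}
\begin{proof}[Proof of Lemma \ref{lem:short}]
We have $f\le\|K\|_\infty h^{-d}$ and $\int f\le\|K\|_\infty$. Therefore $P_tf\le\|K\|_\infty\min\{h^{-d},\alpha(t)\}$ for $t\in(0,1]$. This gives the first bound, and also the second if $d=1$. For $d\ge2$,
\[
\int_0^1\min\{h^{-d},\alpha(t)\}\dd t\le h^{2-d}+c_2\int_{h^2}^1t^{-d/2}\dd t\le Cv(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:long}]
If $0\le g\le1$, then $0\le P_rg\le1$ and $\mu(P_rg)=\mu(g)$. Hence $\Delta_{t+r}\le\Delta_t$, and so $t\Delta_t\le w$. Stationarity, Minkowski's inequality and $\Delta_t^p\le\Delta_t$ give
\[
\E\big[\mu_T(w)^p\big]^{1/p}\le\|w\|_{L^p(\mu)}\le\int_0^\infty\|\Delta_t\|_{L^p(\mu)}\dd t\le\int_0^\infty\mu(\Delta_t)^{1/p}\dd t.\qedhere
\]
\end{proof}

\section{Proofs for Section \ref{sec:dev}}\label{app:B}
\begin{proof}[Proof of Lemma \ref{lem:DV}]
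For $\theta\in\{\lambda,-\lambda\}$, put
\[
\psi:=1+\theta u\in[\tfrac12,\tfrac32],\qquad V:=\theta\varphi/\psi,\qquad Z_t:=\exp\Big(\int_0^tV(X_r)\dd r\Big).
\]
The semigroup property gives $u=P_tu+\int_0^tP_r\varphi\dd r$. By the Markov property with respect to the natural filtration $(\mathcal F_r)$,
\begin{equation}\label{eq:dynkin}
\psi(X_r)=\E\Big[\psi(X_T)+\int_r^T\theta\varphi(X_t)\dd t\ \Big|\ \mathcal F_r\Big],\qquad0\le r\le T.
\end{equation}
Multiply by the bounded $\mathcal F_r$-measurable variable $V(X_r)Z_r$, take expectations, and integrate over $r\in[0,T]$. Since $V\psi=\theta\varphi$ and $\int_0^tV(X_r)Z_r\dd r=Z_t-1$, Fubini's theorem yields
\[
\E\int_0^T\theta\varphi(X_r)Z_r\dd r=\E\big[\psi(X_T)(Z_T-1)\big]+\E\int_0^T\theta\varphi(X_t)(Z_t-1)\dd t .
\]
The integrals containing $Z$ cancel. By \eqref{eq:dynkin} at $r=0$, what remains is $\E[\psi(X_T)Z_T]=\E[\psi(X_0)]$. Thus $\E[Z_T]\le3$, and Markov's inequality shows that $\mu_T(V)\le\ep$ with probability at least $1-3\e^{-\ep T}$. Finally,
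\[
\theta\varphi=V+\theta uV\le V+2\lambda^2|u\varphi| .
\]
Apply $\mu_T$, divide by $\lambda$, and use both signs of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dev}]
We apply Lemma \ref{lem:DV} twice.

\emph{Short times.} Take $g=f$, $m=1$ and $\lambda=\min\{\sqrt{\ep/(ab)},1/(4a)\}$. Then $0\le u\le a$ and $\varphi=f-P_1f\ge-b$, so $|u\varphi|\le a(\varphi+2b)$. As $2\lambda a\le1/2$, inequality \eqref{eq:DV} becomes
\[
|\mu_T(\varphi)|\le\ep/\lambda+\tfrac12|\mu_T(\varphi)|+4\lambda ab .
\]
Hence, with probability at least $1-6\e^{-\ep T}$,
\begin{equation}\label{eq:shortpart}
|\mu_T(f-P_1f)|\le2\ep/\lambda+8\lambda ab\le10\sqrt{ab\ep}+8a\ep .
\end{equation}

\emph{Long times.} Take $g=P_1f-\mu(f)$, $m=1/\sqrt\ep$ and $\lambda=\sqrt\ep/(2b)$. Since $0\le P_1f\le b$ and $\mu(P_1f)=\mu(f)$, we have $|P_tg|\le b\Delta_t$ for all $t$. Together with Lemma \ref{lem:long}, this gives
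\[
|u|\le b\min\{m,w\},\qquad|\varphi|=|P_1f-P_{1+m}f|\le b,\qquad|P_mg|\le b\sqrt\ep\,w .
\]
In particular $\lambda\|u\|_\infty\le1/2$. By \eqref{eq:DV}, with probability at least $1-6\e^{-\ep T}$,
\begin{equation}\label{eq:longpart}
|\mu_T(g)|\le|\mu_T(\varphi)|+|\mu_T(P_mg)|\le\frac\ep\lambda+\big(2\lambda b^2+b\sqrt\ep\big)\mu_T(w)=2b\sqrt\ep\,\big(1+\mu_T(w)\big).
\end{equation}
Adding \eqref{eq:shortpart} and \eqref{eq:longpart} proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sup}]
Choose a set $D'\subset D$ of at most $CT^{d(d+2)}$ points such that every point of $D$ lies within distance $T^{-d-2}$ of $D'$. The function $\est_h-K_h*\rho$ is Lipschitz with constant $2Lh^{-d-1}\le2LT^{d+1}$. Replacing $D$ by $D'$ therefore changes the left-hand side of \eqref{eq:sup} by at most $2L/T\le2Ls(h)$.

Apply Theorem \ref{thm:dev} to the functions $K_h^\pm(x-\cdot)$, $x\in D'$, with $\ep=(d(d+2)+q)\log T/T$. By Lemma \ref{lem:short} we may take $a=Cv(h)$ and $b=C$. Then
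\[
\sqrt{ab\ep}\le Cs(h),\qquad a\ep\le Cs(h)^2\le Cs(h),\qquad b\sqrt\ep\le Cs(h)/\sqrt{v(h)}\le Cs(h).
\]
This gives \eqref{eq:sup} outside an event of probability at most $24|D'|\e^{-\ep T}\le CT^{-q}$.
\end{proof}

\section{Proofs for Section \ref{sec:est}}\label{app:C}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be large, and write $R(h):=\|\est_h-\rho\|_D$. For small $h$, the cubes $x+h[-1/2,1/2]^d$ with $x\in D$ lie in $U$. On such a cube, $\rho$ differs from its Taylor polynomial at $x$ of degree $n\le\ell$ by at most $Ch^\beta$. As $K$ has order $\ell$, there is a constant $B$ such that
\begin{equation}\label{eq:bias}
\|K_h*\rho-\rho\|_D\le Bh^\beta\qquad\text{for all small }h.
\end{equation}
For $h\ge1/T$ we also have the deterministic bound $R(h)\le CT^d$. Put $q:=p(d+1)$. An event of probability $\OO(T^{-q}\log T)$ then contributes $\OO(\log T/T)$ to the $L^p$ risk. This is smaller than all the asserted rates, so such events may be discarded.

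\medskip
(i) The stated bandwidths satisfy $h\to0$, $h\ge1/T$ and $s(h)\le1$. By \eqref{eq:bias}, Proposition \ref{prop:sup} and Lemma \ref{lem:long},
\[
\E\big[R(h)^p\big]^{1/p}\le C\big(h^\beta+s(h)\big).
\]
In each case $s(h)\asymp\Psi_{d,\beta}(T)$. For $d\le2$ the assumption on $\beta$ gives $h^\beta\in\OO(T^{-1/2})$, and for $d\ge3$ we have $h^\beta\asymp s(h)$.

\medskip
(ii) We show that, with high probability, a bandwidth $h_0$ of the optimal order passes the test in \eqref{eq:rule}. Put
\[
\tau:=\Big(\frac{\Lambda\log T}T\Big)^{1/(2\beta+d-2)},\qquad S(g):=\sqrt\Lambda\,s(g)=\tau^\beta\,(\tau/g)^{d/2-1}.
\]
Every $g\in\HH_T$ satisfies $Tg^{d+2}>\Lambda(\log T)^5$ and $\log(1/g)\le\log T$. Hence both terms of $\sigma(g)$ are at most $S(g)$, and $S(g)\le g^2$. Moreover, $\tau\le T^{-c^2}$ for a constant $c>0$. Thus, for $g\in\HH_T$,
\begin{equation}\label{eq:sigma}
\sigma(g)\le2S(g)\le2g^2,\qquad\text{and}\qquad\sigma(g)\ge cS(g),\quad g^\beta\le\frac g\tau S(g)\quad\text{if }g\le\tau .
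\end{equation}
Fix $\delta\in(0,1]$ with $B\delta\le c\sqrt M/8$. Since $\beta>2$, we have $h_{\min}/\tau\to0$, so there is $h_0\in\HH_T$ with $\delta\tau/\eta<h_0\le\delta\tau$.

Let $G$ be the event on which \eqref{eq:sup} holds for each of the $\OO(\log T)$ bandwidths in $\HH_T$, and on which $\mu_T(w)\le\sqrt{v(h_0)}$. Here $\sqrt{v(h_0)}\ge T^{c^2/2}$, while all moments of $\mu_T(w)$ are bounded uniformly in $T$ by Lemma \ref{lem:long}. Proposition \ref{prop:sup} and Markov's inequality therefore give $\PP(G^c)\in\OO(T^{-q}\log T)$.

From now on we work on $G$. Let $g\in\HH_T$ with $g\le h_0$, so that $v(g)\ge v(h_0)$. By \eqref{eq:bias}, \eqref{eq:sup} and \eqref{eq:sigma}, and because $\Lambda\to\infty$,
\begin{equation}\label{eq:good}
R(g)\le Bg^\beta+2C_qs(g)\le\big(B\delta+2C_q\Lambda^{-1/2}\big)S(g)\le\tfrac14\sqrt M\,\sigma(g).
\end{equation}
In particular $|\widehat M-M|\le R(h_{\min})\le\sqrt M\,h_{\min}^2\to0$, so $M/4\le\widehat M\le4M$. As $\sigma$ is decreasing, \eqref{eq:good} yields
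\[
\|\est_{h_0}-\est_g\|_D\le R(h_0)+R(g)\le\tfrac12\sqrt M\,\sigma(g)\le\widehat M^{1/2}\sigma(g)
\]
for all such $g$. Hence $\widehat h\ge h_0$. The test passed by $\widehat h$ then includes $g=h_0$, and so
\[
R(\widehat h)\le\widehat M^{1/2}\sigma(h_0)+R(h_0)\le3\sqrt M\,\sigma(h_0)\le6\sqrt M\,(\eta/\delta)^{d/2-1}\,\tau^\beta .
\]
Since $\tau^\beta$ is the asserted rate, the proof is complete.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AG} C. Amorino and A. Gloter. Invariant density adaptive estimation for ergodic jump diffusion processes over anisotropic classes. arXiv:2001.07422, 2020.
\bibitem{CL} J. V. Castellana and M. R. Leadbetter. On smoothed probability density estimation for stationary processes. \emph{Stochastic Process. Appl.} 21 (1986), 179--193.
\bibitem{Ce} R. Cerf. A martingale minimax exponential inequality for Markov chains. arXiv:2211.04856, 2022.
\bibitem{ChL} M. C. H. Choi and E. Li. A Hoeffding's inequality for uniformly ergodic diffusion process. arXiv:1903.10125, 2019.
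\bibitem{CST} S. Christensen, C. Strauch and L. Trottner. Learning to reflect: A unifying approach for data-driven stochastic control strategies. arXiv:2104.11496, 2021.
\bibitem{DR} A. Dalalyan and M. Rei\ss. Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. \emph{Probab. Theory Related Fields} 137 (2007), 25--47.
\bibitem{DST} N. Dexheimer, C. Strauch and L. Trottner. Mixing it up: A general framework for Markovian statistics. arXiv:2011.00308, 2020. Published as: Adaptive invariant density estimation for continuous-time mixing Markov processes under sup-norm risk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022). Our numbering and comments refer to the arXiv version.
\bibitem{Di} S. Dirksen. Tail bounds via generic chaining. \emph{Electron. J. Probab.} 20 (2015), no. 53.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.
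\bibitem{GN} E. Gin\'e and R. Nickl. An exponential inequality for the distribution function of the kernel density estimator, with applications to adaptive estimation. \emph{Probab. Theory Related Fields} 143 (2009), 569--596.
\bibitem{GO} P. W. Glynn and D. Ormoneit. Hoeffding's inequality for uniformly ergodic Markov chains. \emph{Statist. Probab. Lett.} 56 (2002), 143--146.
\bibitem{Kh} R. Z. Khasminskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.} 4 (1959), 309--318.
\bibitem{Le} O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35 (1990), 454--466.
\bibitem{PSV} G. C. Papanicolaou, D. W. Stroock and S. R. S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke University, 1977.
\bibitem{St} C. Strauch. Adaptive invariant density estimation for ergodic diffusions over anisotropic classes. \emph{Ann. Statist.} 46 (2018), 3451--3480.
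\bibitem{Vi} G. Viennet. Inequalities for absolutely regular sequences: application to density estimation. \emph{Probab. Theory Related Fields} 107 (1997), 467--492.
\bibitem{Wi} O. Wintenberger. Exponential inequalities for unbounded functions of geometrically ergodic Markov chains: applications to quantitative error bounds for regenerative Metropolis algorithms. \emph{Statistics} 51 (2017), 222--234.
\bibitem{Zh} J.-X. Zhu. Bernstein-type inequalities for Markov processes via resolvent estimates. arXiv:2611.21444, 2026.
\end{thebibliography}
\end{document}
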